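\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}{Conjecture}
\newtheorem*{que}{Question}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}

\begin{document}
\title[Prime Factors along Almost All Sets of Shifts]{On the Prime Factors of Consecutive Integers along Almost All Sets of Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Delete each positive integer independently with a fixed, arbitrarily small probability. We prove that almost surely there are infinitely many $n$ such that $\Omega(n+k)\le 1.873\log k+O(1)$, and so $\tau(n+k)\ll k^{1.3}$, for every $k$ that remains. Erd\H{o}s conjectured the exponent $1$ with no deletions, while a union bound over the shifts is not expected to get below $e\log 2=1.88\ldots$. Along the same sets of shifts we obtain prime-free stretches of length $\gg(\log n)^2/\log\log n$, within a factor $\log\log n$ of Cram\'er's prediction. We also obtain the exponent predicted by Cram\'er's model for stretches free of integers with at least $\lambda\log\log n$ prime factors, for every $\lambda\ge3.15$. The proofs combine a sieve of unbounded dimension with the fragmentation method of Park and Pham.
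\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper concerns long strings of consecutive integers in which no member has an unusual number of prime factors. Write $\omega(n)$ and $\Omega(n)$ for the number of prime factors of $n$, without and with multiplicity, and $\tau(n)$ for the number of divisors. Three old conjectures assert that such strings exist.

\begin{conj}[Erd\H{o}s, {\cite[Problem \#826]{bloom}}]\label{conj:826}
For infinitely many $n$, the bound $\tau(n+k)\ll k$ holds for every $k\ge1$.
\end{conj}

\begin{conj}[Erd\H{o}s \cite{erdos}; see {\cite[Conjecture 4]{lau}}]\label{conj:679}
For each $C>1/\log2$ there is a $k_0$ such that infinitely many $n$ satisfy $\Omega(n-k)\le C\log k$ whenever $k_0\le k<n$.
\end{conj}

\begin{conj}[Cram\'er \cite{cramer}]\label{conj:cramer}
There is a $c>0$ such that, for infinitely many $n$, the integer $n+k$ is composite whenever $1\le k\le c(\log n)^2$.
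\end{conj}

Tao and Ter\"av\"ainen \cite{tt} found infinitely many $n$ with $\Omega(n+k)\ll k$ for all $k\ge1$. Lau \cite{lau} improved this to $\Omega(n+k)\le C\log k$ for $k\ge2$, with a large unspecified $C$, and did the same for $n-k$. Both proofs sift $n+k$ up to a level decreasing with $k$ and then take a union bound over $k$. As Section \ref{sec:outline} explains, such an argument should not be able to give a constant below $e$. Towards Conjecture \ref{conj:cramer}, the longest known prime-free intervals have length $\log n\,(\log\log n)^{2+o(1)}$; see \cite{openai}, and \cite{fgkmt,freiberg} for earlier work.

The three conjectures share a difficulty. A typical $n$ has about $\log n$ offending shifts, and a sieve does not have enough level of distribution to remove them all. The random models behind the conjectures apply equally well to any set of shifts of positive density, which suggests the following.

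\begin{que}
What can be proved if $k$ is restricted to a typical set of shifts, of density close to $1$, which is fixed before $n$ is chosen?
\end{que}

For $0<\delta<1$ and $0\le\gamma<1$, let $\bD_{\delta,\gamma}$ be the random set containing each $k\in\mathbb N$ independently with probability $\delta k^{-\gamma}$, and put $\bD_\delta:=\bD_{\delta,0}$. Its elements are the deleted shifts. All integers $n\le x$ are in effect tested against the same $(\log x)^{O(1)}$ coin tosses, so one cannot argue by independence between different $n$.

Let $v_0=1.14619\ldots$ be the positive solution of $e^v=2+v$, and put
\[
C_0:=1+1/v_0=1.87245\ldots.
\]
Our main result is the following.

\begin{thm}\label{thm:main}
Let $0<\delta<1$ and $C>C_0$. Almost surely, there are constants $k_0,C'$ and infinitely many $n$ such that
\[
\omega(n+k)\le\Omega(n+k)\le C\log k\qquad\text{for all }k\ge k_0\text{ with }k\notin\bD_\delta,
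\]
and $\Omega(n+k)\le C'\log(2k)$ for all $k\ge1$.
\end{thm}

Since $\tau\le2^{\Omega}$ and $C_0\log2=1.2978\ldots$, we get an approximation to Conjecture \ref{conj:826}.

\begin{cor}
Let $0<\delta<1$. Almost surely, there are infinitely many $n$ such that $\tau(n+k)\ll k^{1.3}$ for all $k\notin\bD_\delta$.
\end{cor}

Far fewer deletions suffice to get below $e$. It is enough to delete about $K^{\e}$ random shifts out of the first $K$, for any fixed $\e>0$.

\begin{thm}\label{thm:thin}
Let $0<\delta<1$ and $0\le\gamma<1$. The conclusion of Theorem \ref{thm:main} holds with $\bD_{\delta,\gamma}$ in place of $\bD_\delta$ and with $C=e-(1-\gamma)/3$.
\end{thm}

Both theorems also hold for $n-k$ with $k<n$, on changing the sign of $k$ in each congruence. For the primes, the method gives the exponent $2$ of Conjecture \ref{conj:cramer}.

\begin{thm}\label{thm:primes}
There is an absolute constant $c_*>0$ with the following property. Let $0<\delta<1$. Almost surely, for every sufficiently large $x$ there is an $n\in(x,x^3]$ such that $n+k$ is composite for all
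\[
1\le k\le c_*\delta\,\frac{(\log n)^2}{\log\log n},\qquad k\notin\bD_\delta.
\]
\end{thm}

Lau \cite[Section 7]{lau} applies Cram\'er's model to integers with many prime factors. Put $Q(\lambda):=\lambda\log\lambda-\lambda+1$. For fixed $\lambda>1$, the integers $m\le x$ with $\omega(m)\ge\lambda\log\log x$ have density $(\log x)^{-Q(\lambda)+o(1)}$. The model therefore predicts that the longest stretch avoiding them, along any set of shifts of positive density, has length $(\log x)^{1+Q(\lambda)+o(1)}$. We prove the lower bound in this prediction, for almost all sets, when $\lambda$ is not too small.

\begin{thm}\label{thm:many}
Let $0<\delta<1$, $\e>0$ and $\lambda\ge e^{v_0}=3.14619\ldots$. Almost surely, for every sufficiently large $x$ there is an $n\in(x,x^3]$ such that $\omega(n+k)<\lambda\log\log n$ for all
\[
1\le k\le(\log n)^{1+Q(\lambda)-\e},\qquad k\notin\bD_\delta.
\]
\end{thm}

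These results are unconditional, but they fall short of Conjectures \ref{conj:826}--\ref{conj:cramer}, and the proofs need the deletions. Moreover $C_0$ exceeds $1/\log2=1.44\ldots$. In the model, the constant $1/\log2=2/(1+Q(2))$ comes from $\lambda=2$, which Theorem \ref{thm:many} does not reach.

\section{Outline}\label{sec:outline}
We describe the proof of Theorem \ref{thm:main} informally, ignoring small primes and factors $k^{o(1)}$. Choose $\bn\in(x,2x]$ at random, subject to $\bn+k$ having no prime factor below $R_k$. A sieve requires $\prod_kR_k\le x^{O(1)}$, so the best choice is about $R_k=x^{1/k}$. The number of prime factors of $\bn+k$ then behaves like a Poisson variable of mean $L=\log k$, and exceeds $CL$ with probability about $k^{-Q(C)}$. Since $Q(e)=1$, the union bound fails when $C<e$.

We accept that the set $\bB$ of shifts with $\Omega(\bn+k)>C\log k$ is usually large, and look for a value of $\bn$ with $\bB\subseteq\bD_\delta$. By the method of Park and Pham \cite{pp}, it is enough to show that $\bB$ is \emph{spread}, in the sense that
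\begin{equation}\label{eq:outline}
\PP(T\subseteq\bB)\ll\prod_{k\in T}k^{-\e}\qquad\text{for every set }T.
\end{equation}
Thus an existence problem is replaced by an upper bound.

We need \eqref{eq:outline} for sets as large as $\bB$, and a sieve acting on $|T|$ shifts only sees primes up to $x^{1/|T|}$. We therefore give each $k\in\bB$ a short \emph{witness}. Reveal the prime factors of $\bn+k$ in increasing order, and stop at the first scale $R_k^{e^i}$ at which their number exceeds its mean $i$ by a small multiple of $L$. Having a witness is an event of probability $k^{-\e}$, and checking it uses a modulus of size $x^\theta$ with $\theta\approx e^{i-L}$. If the sum of these $\theta$ over $k\in\bB$ is small, all witnesses can be checked at once, and \eqref{eq:outline} follows.

A late witness is expensive but also rare, because about $CL-i$ further prime factors must then fit into a range where only $L-i$ are expected. By an exponential moment bound, the expected cost of the shift $k$ at stage $i$ is at most about
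\[
e^{i-L}\exp\bigl(-v(CL-i)+(e^v-1)(L-i)\bigr).
\]
This is independent of $i$ when $e^v=2+v$. It then equals $k^{-v_0(C-1)}$, which is summable exactly when $C>C_0$.

\section{Acknowledgements}
Sifting $n+k$ to a level decreasing with $k$, after making $n$ divisible by the tiny primes, is the strategy of Tao and Ter\"av\"ainen \cite{tt}. The polynomial decay of $\log R_k$ is due to Lau \cite{lau}. That a random set contains a member of any well spread family was shown in \cite{alwz,fknp}. Lemma \ref{lem:fragment} is the minimum fragment argument of Park and Pham \cite{pp}, with probabilities that vary from element to element as in \cite{pv} and from round to round as in \cite{bell}. Lemma \ref{lem:sieve} is a form of the Brun--Hooley sieve \cite{fh}. We prove both lemmas in the forms that we need. The new steps are the reduction of these problems to spread estimates and the construction of witnesses in Lemma \ref{lem:witness}.

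\section{Notation}
The parameter $x$ tends to infinity, and $\ll$, $O(\cdot)$ and $o(\cdot)$ have their usual meanings. We write $\log_2x=\log\log x$ and $\log_3x=\log\log\log x$. The letter $p$ denotes a prime, $\nu_p$ is the $p$-adic valuation, and $\omega_{a<\cdot\le b}(n)$ counts the primes in $(a,b]$ dividing $n$. The main random objects are written in bold.

Let $g$ be the completely multiplicative function with $g(p)=1/(p-\sqrt p)$. We use Mertens' estimates in the forms
\begin{equation}\label{eq:mertens}
\sum_{a<p\le b}g(p)=\log\frac{\log b}{\log a}+O(1)\quad(2\le a\le b),\qquad
\sum_{p\le b}\frac{\log p}p\ll\log b\quad(b\ge1),
\end{equation}
the first of which also holds with $1/p$ in place of $g(p)$. For $w\ge4$, we call a random integer $\bn\in(x,2x]$ \emph{$w$-regular} if
\begin{equation}\label{eq:regular}
\PP(\bn\equiv a\bmod d)\le3g(d)
\end{equation}
for all $a$ and all $d\le x^{1/4}$ whose prime factors exceed $w$. The uniform distribution has this property when $x$ is large.

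\section{Reducing Theorems \ref{thm:main} and \ref{thm:thin} to Proposition \ref{prop:main}}
For $u>0$, define $c$, $v>0$ and $C(u,\gamma)$ by
\begin{equation}\label{eq:uv}
c:=\frac{e^u-1}u,\qquad e^v-2=cv,\qquad C(u,\gamma):=c+\frac\gamma u+\frac{1-\gamma}v.
\end{equation}
The convex function $t\mapsto e^t-2-ct$ is negative at $0$, at $u$ and at $v_0$. Hence $v$ is well defined and $v>\max\{u,v_0\}$. The arithmetic part of the proof is contained in the next statement.

\begin{prop}\label{prop:main}
Let $u>0$, $0\le\gamma<1$ and $C>C(u,\gamma)$. There is an $\e>0$ such that the following holds for every sufficiently large integer $k_0$ and every $x$ sufficiently large in terms of $k_0$. There are a random integer $\bn\in(x,2x]$ and a set of integers $\bB\subseteq[k_0,x]$ determined by $\bn$ with these properties.
\begin{enumerate}
\item[\textnormal{(A)}] Always $\Omega(\bn+k)\le C'\log(2k)$ for all $k\ge1$, where $C'$ does not depend on $x$.
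\item[\textnormal{(B)}] Always $\Omega(\bn+k)\le C\log k$ for all $k\ge k_0$ with $k\notin\bB$.
\item[\textnormal{(C)}] For every finite $T\subseteq\mathbb N$ we have $\PP(T\subseteq\bB)\le6\prod_{k\in T}k^{-\gamma-\e}$.
\end{enumerate}
\end{prop}

The combinatorial part is the following lemma. The theorems of \cite{fknp,pp} lose a factor $\log|\bB|$, which we cannot afford for bounded $k$, so we keep track of the individual rounds of the argument.

\begin{lem}\label{lem:fragment}
Let $\bB$ be a random subset of a finite set $V$, and let $\mathcal H$ be the family of values that it takes with positive probability. Suppose that all members of $\mathcal H$ have fewer than $2^J$ elements. Let $\pi_{k,\ell}\in(0,1)$ for $k\in V$ and $1\le\ell\le J$, and let $\bD$ contain each $k\in V$ independently with probability at least $\sum_\ell\pi_{k,\ell}$. Put
\[
\Sigma_\ell:=\max_{\substack{S\subseteq V\\|S|<2^\ell}}\ \sum_{\substack{T\subseteq S\\|T|\ge2^{\ell-1}}}\frac{\PP(T\subseteq\bB)}{\prod_{k\in T}\pi_{k,\ell}}.
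\]
Then the probability that $\bD$ contains no member of $\mathcal H$ is at most $\Sigma_1+\dots+\Sigma_J$.
\end{lem}
\begin{proof}
Write $\mu(T):=\PP(T\subseteq\bB)$. By coupling, we may assume that $\bD\supseteq\bD_1\cup\dots\cup\bD_J$, where the events $k\in\bD_\ell$ are independent and have probabilities $\pi_{k,\ell}$.

Starting from $\mathcal H_J:=\mathcal H$, we construct families $\mathcal H_\ell$ of sets of size less than $2^\ell$, with $\mathcal H_\ell$ depending only on $\bD_{\ell+1},\dots,\bD_J$. Given $S\in\mathcal H_\ell$, choose among the sets $S'\in\mathcal H_\ell$ with $S'\subseteq S\cup\bD_\ell$ one that minimises $|S'\setminus\bD_\ell|$, breaking ties by a fixed rule. Put $T(S):=S'\setminus\bD_\ell$, a subset of $S$. Let $\mathcal U_\ell$ consist of the sets $T(S)$ of size at least $2^{\ell-1}$, and let $\mathcal H_{\ell-1}$ consist of the others.

By induction, each member of $\mathcal H$ contains a member of $\mathcal H_{\ell-1}\cup\mathcal U_\ell\cup\dots\cup\mathcal U_J$. Also by induction, if $T\in\mathcal H_{\ell-1}$ then $T\cup\bD_\ell\cup\dots\cup\bD_J$ contains a member of $\mathcal H$. The only possible member of $\mathcal H_0$ is the empty set. So if $\bD$ contains no member of $\mathcal H$, then $\mathcal H_0$ has no members, every value of $\bB$ contains a set from some $\mathcal U_\ell$, and
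\[
\sum_{\ell=1}^J\sum_{T\in\mathcal U_\ell}\mu(T)\ge1.
\]
By Markov's inequality, it suffices to show that the inner sum has expectation at most $\Sigma_\ell$.

Condition on $\bD_{\ell+1},\dots,\bD_J$. For each $Z\subseteq V$ containing a member of $\mathcal H_\ell$, fix one such member $\chi(Z)$. If $T=T(S)\in\mathcal U_\ell$, then $Z:=\bD_\ell\cup T$ contains $S'$, so $\chi(Z)$ is defined. We have $\chi(Z)\subseteq S\cup\bD_\ell$ and $\chi(Z)\setminus\bD_\ell\subseteq T$, so minimality forces $T\subseteq\chi(Z)$. Since $\bD_\ell=Z\setminus T$, the expectation is at most
\[
\sum_Z\sum_{\substack{T\subseteq\chi(Z)\\|T|\ge2^{\ell-1}}}\mu(T)\,\PP(\bD_\ell=Z\setminus T)
\le\sum_Z\PP(\bD_\ell=Z)\sum_{\substack{T\subseteq\chi(Z)\\|T|\ge2^{\ell-1}}}\frac{\mu(T)}{\prod_{k\in T}\pi_{k,\ell}}\le\Sigma_\ell.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:thin} using Proposition \ref{prop:main}]
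As $u\to0$ we have $c\to1$ and $v\to v_0$, so $C(u,0)\to C_0$. For $u=1$ we have $v>3/2$, because $e^{3/2}-2<\frac32(e-1)$, and so
\[
C(1,\gamma)=e-(1-\gamma)(1-1/v)<e-(1-\gamma)/3.
\]
It is therefore enough to treat $\bD=\bD_{\delta,\gamma}$ and an arbitrary $C>C(u,\gamma)$.

Take $\e$ from Proposition \ref{prop:main}. Fix $\xi\ge32$, let $k_0$ be large in terms of $\xi,\delta,\e$, and let $\bn,\bB$ be as in the proposition. Apply Lemma \ref{lem:fragment} with $V=[k_0,x]\cap\mathbb N$, any $J$ with $2^J>x$, and $\pi_{k,\ell}=\delta k^{-\gamma}/(2\ell^2)$. Inserting the factor $\xi^{|T|-2^{\ell-1}}\ge1$ and using (C), we get
\[
\Sigma_\ell\le6\,\xi^{-2^{\ell-1}}\max_{\substack{S\subseteq V\\|S|<2^\ell}}\prod_{k\in S}\bigl(1+Y_\ell k^{-\e}\bigr),\qquad Y_\ell:=\frac{2\xi\ell^2}\delta.
\]
The factors with $k^\e\ge Y_\ell$ have product at most $2^{2^\ell}$. The other factors have product at most $(1+Y_\ell)^{Y_\ell^{1/\e}}$, which is at most $2^{2^\ell}$ once $\ell\ge\ell_0(\xi,\delta,\e)$. For $\ell<\ell_0$ there are no such factors, since $k_0$ is large. Hence
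\[
\sum_\ell\Sigma_\ell\le6\sum_{\ell\ge1}(16/\xi)^{2^{\ell-1}}\le192/\xi.
\]
So for each large $x$, with probability at least $1-192/\xi$, some value $n\in(x,2x]$ of $\bn$ has $\bB\subseteq\bD$. By (A) and (B), this $n$ has the required properties. By the reverse Fatou lemma, with probability at least $1-192/\xi$ this happens for infinitely many $x=2^j$, with the same $k_0$ and $C'$. Letting $\xi\to\infty$ completes the proof.
\end{proof}

\section{Proof of Proposition \ref{prop:main}}
\subsection{A Sieve of Unbounded Dimension}
The following lemma lets us work with the uniform distribution on a sifted set, so that no sieve weights are needed later.

\begin{lem}\label{lem:sieve}
There is an absolute constant $c_0>0$ such that the following holds for large $x$. For each prime $p\le x^{c_0}$, forbid $\kappa_p\le p/2$ residue classes modulo $p$, and suppose that
\[
\sum_p\frac{\kappa_p\log p}p\le c_0\log x.
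\]
Let $d\le x^{1/2}$ and $a\in\mathbb Z$. Then the number of $n\in(x,2x]$ with $n\equiv a\bmod d$ which avoid the forbidden classes for all $p\nmid d$ lies between $\frac12$ and $\frac32$ times
\[
\frac xd\prod_{p\nmid d}\Bigl(1-\frac{\kappa_p}p\Bigr).
\]
\end{lem}
\begin{proof}
Split the primes $p\le x^{c_0}$ not dividing $d$ into blocks $\mathcal P_j$ according to $x^{2^{-j-1}}<p\le x^{2^{-j}}$, keeping only the nonempty blocks. Put
\[
\sigma_j:=\sum_{p\in\mathcal P_j}\frac{\kappa_p}p,\qquad V_j:=\prod_{p\in\mathcal P_j}\Bigl(1-\frac{\kappa_p}p\Bigr)\ge e^{-2\sigma_j},
\]
and let $t_j$ be an even integer in $[8\sigma_j+j+3,\,8\sigma_j+j+5]$. Let $N_j(n)$ count the $p\in\mathcal P_j$ for which $n$ is forbidden, and set
\[
U_j:=\sum_{t\le t_j}(-1)^t\binom{N_j}t,\qquad E_j:=\binom{N_j}{t_j+1}.
\]
Bonferroni's inequalities give $U_j-E_j\le1_{N_j=0}\le U_j$, and therefore
\begin{equation}\label{eq:hooley}
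\prod_jU_j-\sum_iE_i\prod_{j\ne i}U_j\le\prod_j1_{N_j=0}\le\prod_jU_j.
\end{equation}
Over a complete period the $N_j$ are independent. The mean of $E_j$ is at most
\[
\frac{\sigma_j^{t_j+1}}{(t_j+1)!}\le(e/8)^{t_j+1}\le e^{-j-4}V_j,
\]
so the mean of $U_j$ lies in $[V_j,(1+e^{-j-4})V_j]$. Thus both outer expressions in \eqref{eq:hooley} have mean between $0.9\prod_jV_j$ and $1.1\prod_jV_j$.

Each of these expressions is a sum over distinct squarefree $q$ coprime to $d$, with coefficients $\pm1$, of the indicator that $n$ is forbidden for all $p\mid q$. Each $q$ that occurs satisfies
\[
\frac{\log q}{\log x}\le\sum_j(t_j+1)2^{-j}\le16c_0+\sum_{2^{-j}<2c_0}(j+6)2^{-j}\le\frac15
\]
if $c_0$ is small. Summing such an indicator over the progression gives $x/d$ times its mean, with an error of at most $q$. The total error is at most $x^{2/5}$. This is negligible, since $(x/d)\prod_jV_j\ge x^{1/2-3c_0}$.
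\end{proof}

\subsection{Sparse Sets of Primes}
We use a crude tail bound for sets of primes with small reciprocal sum.

\begin{lem}\label{lem:tail}
Let $x$ be large, $\xi\ge1$ and $w\ge4\xi$, and let $\bn$ be $w$-regular. Let $r\ge1$ and $1\le k\le x$ be integers, and let $\mathcal Q$ be a set of primes exceeding $w$. The probability that $\bn+k$ has more than $6r$ prime factors in $\mathcal Q$, counted with multiplicity, is at most
\[
3\xi^{-r}\exp\Bigl(4\xi\sum_{p\in\mathcal Q,\ p\le x}\frac1p\Bigr).
\]
\end{lem}
\begin{proof}
As $\bn+k\le3x$, at most $5r$ of its prime factors exceed $x^{1/(4r)}$. So the event implies that $d\mid\bn+k$ for some product $d$ of $r$ primes of $\mathcal Q$, each at most $x^{1/(4r)}$. By \eqref{eq:regular}, this has probability at most
\[
3\sum_dg(d)\le3\xi^{-r}\prod_{p\in\mathcal Q,\ p\le x}(1-\xi g(p))^{-1}.
\]
The claim follows because $\xi g(p)\le2\xi/p\le1/2$.
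\end{proof}

\subsection{Witnesses}
The next lemma is the main step. We allow an inequality in place of the equation for $v$ in \eqref{eq:uv}, for use in Section \ref{sec:cramer}.

\begin{lem}\label{lem:witness}
Let $0<u<v$ and $c=(e^u-1)/u$, and suppose that $cv\le e^v-2$. Let $\bn$ be $w$-regular and let $\mathcal K\subseteq\mathbb N$ be finite. For each $k\in\mathcal K$, let $y_k\ge\max\{w,\max\mathcal K\}$ and $b_k>0$ be real, let $I_k$ and $m_k$ be positive integers, and put
\[
L_k:=\log\frac{\log x}{\log y_k},\qquad z_k:=y_k^{e^{I_k}}.
\]
Assume that $m_k>cI_k+b_k$ and $z_k^{m_k}\le x^{1/4}$. Let
\[
\bB:=\{k\in\mathcal K:\omega_{y_k<\cdot\le z_k}(\bn+k)\ge m_k\}.
\]
Then there are a constant $C_1=C_1(u,v)$ and an event $\mathcal E$ determined by $\bn$ such that
\begin{equation}\label{eq:cost}
1-\PP(\mathcal E)\le C_1\sum_{k\in\mathcal K}m_kI_k\exp\bigl((v-u)b_k-vm_k+(e^v-2)L_k\bigr)
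\end{equation}
and, for every $T\subseteq\mathcal K$,
\begin{equation}\label{eq:spread}
\PP(\mathcal E\text{ and }T\subseteq\bB)\le3\prod_{k\in T}C_1I_ke^{-ub_k}.
\end{equation}
\end{lem}
\begin{proof}
For $0\le i\le I_k$, put
\[
y_{k,i}:=y_k^{e^i},\qquad r_{k,i}:=\lfloor ci+b_k\rfloor+1\le m_k,\qquad\theta_{k,i}:=m_ke^{i-L_k},
\]
so that $y_{k,i}^{m_k}=x^{\theta_{k,i}}$. For $k\in\bB$, let $i(k)$ be the least $i$ for which $\omega_{y_k<\cdot\le y_{k,i}}(\bn+k)\ge r_{k,i}$. This exists, and $1\le i(k)\le I_k$. We take $\mathcal E$ to be the event
\[
\sum_{k\in\bB}\theta_{k,i(k)}\le\frac14.
\]

We first prove \eqref{eq:cost}. Suppose that $k\in\bB$ and $i(k)=i$, and write $r=r_{k,i}$, $m=m_k$. Let $p_1<\dots<p_m$ be the $m$ smallest prime factors of $\bn+k$ in $(y_k,z_k]$. Then $p_1,\dots,p_r\le y_{k,i}$. By minimality of $i$, fewer than $r_{k,i-1}\le r$ of these primes are at most $y_{k,i-1}$, so $p_{r+1},\dots,p_m>y_{k,i-1}$. Consequently
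\[
e^{ur+v(m-r)}\le\sum_{d_1,d_2}(e^u-1)^{\omega(d_1)}(e^v-1)^{\omega(d_2)}1_{d_1d_2\mid\bn+k}.
\]
Here $d_1$ and $d_2$ run over squarefree products of primes from $(y_k,y_{k,i}]$ and $(y_{k,i-1},z_k]$ respectively, with $\omega(d_1)+\omega(d_2)\le m$. Indeed, the terms with $d_1\mid p_1\cdots p_r$ and $d_2\mid p_{r+1}\cdots p_m$ already add up to the left-hand side.

Every term has $d_1d_2\le z_k^m\le x^{1/4}$. Also $e^u-1=cu$ and $I_k\le L_k$. By \eqref{eq:regular} and \eqref{eq:mertens}, the expectation of the sum is
\[
\ll_{u,v}\exp\bigl(cui+(e^v-1)(L_k-i)\bigr).
\]
Markov's inequality and the bound $r\le ci+b_k+1$ give
\[
\PP(k\in\bB,\ i(k)=i)\ll_{u,v}\exp\bigl((v-u)b_k-vm_k+cvi+(e^v-1)(L_k-i)\bigr).
\]
Multiply by $\theta_{k,i}$ and use $cv\le e^v-2$ to get
\[
\theta_{k,i}\,\PP(k\in\bB,\ i(k)=i)\ll_{u,v}m_k\exp\bigl((v-u)b_k-vm_k+(e^v-2)L_k\bigr).
\]
Summing over $i$ and $k$ and applying Markov's inequality again proves \eqref{eq:cost}.

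For \eqref{eq:spread}, we sum over the possible values $i_k$ of $i(k)$ for $k\in T$. There are at most $\prod_{k\in T}I_k$ choices, and on $\mathcal E$ only those with $\sum_{k\in T}\theta_{k,i_k}\le1/4$ occur. Fix such a choice. If $T\subseteq\bB$ and $i(k)=i_k$ for all $k\in T$, then
\[
\prod_{k\in T}e^{ur_{k,i_k}}\le\prod_{k\in T}\sum_{d_k}(e^u-1)^{\omega(d_k)}1_{d_k\mid\bn+k},
\]
where $d_k$ runs over squarefree products of at most $m_k$ primes from $(y_k,y_{k,i_k}]$. Expand the right-hand side. A prime exceeding $\max\mathcal K$ divides at most one of the numbers $\bn+k$, so only tuples of pairwise coprime $d_k$ contribute. For such a tuple, the conditions place $\bn$ in a single class modulo
\[
\prod_{k\in T}d_k\le\prod_{k\in T}x^{\theta_{k,i_k}}\le x^{1/4}.
\]
So \eqref{eq:regular} applies. By \eqref{eq:mertens} and Markov's inequality, this choice contributes at most
\[
3\prod_{k\in T}C_1\exp(cui_k-ur_{k,i_k})\le3\prod_{k\in T}C_1e^{-ub_k}.\qedhere
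\]
\end{proof}

\subsection{Setup}
We now construct the random variable of Proposition \ref{prop:main}. Let $c$ and $v$ be as in \eqref{eq:uv}, and let $0<\e<1/100$ be small in terms of $u,\gamma,C$. Implied constants may depend on $u$ and $\e$, but not on $k_0$ unless this is indicated.

Our $\bn$ will be highly divisible by the tiny primes, so $\bn+k$ will inherit the tiny prime factors of $k$. To compensate, we sift further when $\Omega(k)$ is large. Put
\[
h_k:=ke^{-3\Omega(k)/5},\qquad a_k:=Ah_k^{1+\e},\qquad R_k:=x^{1/a_k},
\]
where $A=A(\e)\ge2$ is a large constant. We have $k^{1/8}\le h_k\le k$. Since $e^{3/5}<2$, the Euler product shows that $\sum_kh_k^{-s}$ converges for every $s>1$. Hence
\begin{equation}\label{eq:summable}
\sum_{k\ge1}\frac{(\log2k)^2}{a_k}\ll\frac1A.
\end{equation}
Let $k_0$ be large in terms of the preceding constants, and put
\[
w:=k_0^2,\qquad\eta:=\frac1{200w},\qquad W:=\prod_{p\le w}p^{\lceil\eta\log x\rceil},\qquad K:=\exp\bigl((\log_2x)^2\bigr).
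\]
For large $x$ we have $W\le x^{1/100}$. Let $\mathcal A$ be the set of multiples $n\in(x,2x]$ of $W$ such that
\[
p\nmid n+k\qquad\text{whenever }k\ge1\text{ and }\max\{w,k^2\}<p\le R_k.
\]
This forbids $\kappa_p\le\sqrt p$ classes modulo each $p>w$, and
\[
\sum_p\frac{\kappa_p\log p}p\le\sum_k\sum_{p\le R_k}\frac{\log p}p\ll\frac{\log x}A.
\]
Thus Lemma \ref{lem:sieve} applies if $A$ is large enough. Splitting at $p=\log x$, we see that
\[
\sum_p\frac{\kappa_p}p\ll\sqrt{\log x}+\frac{\log x}{\log_2x}=o(\log x).
\]
The lemma with modulus $W$ therefore gives
\begin{equation}\label{eq:size}
|\mathcal A|\ge\frac x{2W}\prod_p\Bigl(1-\frac{\kappa_p}p\Bigr)\ge\frac{x^{1-o(1)}}W.
\end{equation}
Let $\bn$ be uniform on $\mathcal A$. If $d\le x^{1/4}$ has no prime factor up to $w$, the lemma with modulus $Wd$ gives
\[
\PP(\bn\equiv a\bmod d)\le\frac3d\prod_{p\mid d}\Bigl(1-\frac{\kappa_p}p\Bigr)^{-1}\le3g(d).
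\]
So $\bn$ is $w$-regular. We will condition it on five events $\mathcal G_1,\dots,\mathcal G_5$, each of probability at least $9/10$.

\subsection{The Tiny Primes}
Let $s_k$ be the largest divisor of $\bn+k$ composed of primes up to $w$. If $k\le x^{\eta/2}$, then $\nu_p(k)<\nu_p(W)$ for all $p\le w$, and so
\begin{equation}\label{eq:tiny}
s_k\mid k\qquad(k\le x^{\eta/2}).
\end{equation}
Let $\mathcal G_1$ be the event that $s_k\le k^{11/10}$ for all $k\le x^{9/10}$.

To estimate its probability, fix $M\in[x^{\eta/2},x^{9/10}]$ and an integer $s\ge M^{11/10}$. Consider the pairs $(n,k)$ with $n\in(x,2x]$, $W\mid n$, $M<k\le2M$ and $s\mid n+k$. As $k$ must be a multiple of $(s,W)$, their number is at most
\[
\frac{2M}{(s,W)}\Bigl(\frac{x\,(s,W)}{sW}+1\Bigr)\le\frac{2x}W\bigl(x^{-\eta/20}+x^{-9/100}\bigr).
\]
There are $O(\log x)$ dyadic ranges for $k$, and $(\log x)^{O_w(1)}$ integers $s\le3x$ composed of primes up to $w$. By \eqref{eq:size}, we conclude that $\PP(\mathcal G_1)=1-o(1)$.

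\subsection{The Main Range of Primes}
For $k_0\le k\le K$, put
\[
y_k:=\max\{R_k,K^2\},\qquad L_k:=\log\frac{\log x}{\log y_k},\qquad I_k:=\max\{0,\lfloor L_k-2\log_2k\rfloor\},
\]
and $z_k:=y_k^{e^{I_k}}$. Then
\begin{equation}\label{eq:top}
I_k\le L_k\le\log a_k\le\tfrac32\log k,\qquad\frac{\log x}{\log z_k}\le e(\log k)^2.
\end{equation}
Also put
\[
b_k:=\frac{\min\{(\gamma+2\e)\log k,\ \log a_k\}}u,\qquad
m_k:=\Bigl\lfloor\Bigl(c+\frac1v\Bigr)\log a_k+\Bigl(1-\frac uv\Bigr)b_k\Bigr\rfloor+1.
\]
Let $\mathcal K$ be the set of $k\in[k_0,K]$ with $I_k\ge1$. For the other $k$, the interval $(y_k,z_k]$ is empty.

We check the hypotheses of Lemma \ref{lem:witness}. Since $\log a_k\ge ub_k$, we have $m_k>c\log a_k+b_k\ge cI_k+b_k$. For $k\in\mathcal K$ we have $z_k\le x^{1/(\log k)^2}$ and $m_k\ll\log k$, so $z_k^{m_k}\le x^{1/4}$ when $k_0$ is large. Let $\bB$ and $\mathcal E$ be as in that lemma. Since $e^v-2=cv$, the exponential in \eqref{eq:cost} is at most $1/a_k$, and
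\[
1-\PP(\mathcal E)\ll\sum_{k\ge k_0}\frac{(\log k)^2}{a_k}.
\]
Let $\mathcal K'$ be the set of $k\in\mathcal K$ with $ub_k=\log a_k$. Applying \eqref{eq:spread} to one-element sets gives
\[
\PP(\mathcal E\text{ and }\bB\cap\mathcal K'\ne\varnothing)\ll\sum_{k\ge k_0}\frac{\log k}{a_k}.
\]
Let $\mathcal G_2$ be the event that $\mathcal E$ holds and $\bB\cap\mathcal K'=\varnothing$. By \eqref{eq:summable}, $\PP(\mathcal G_2)\ge9/10$ when $k_0$ is large. For $k\in\mathcal K\setminus\mathcal K'$ we have $C_1I_ke^{-ub_k}\le k^{-\gamma-\e}$. Hence, for every $T$,
\begin{equation}\label{eq:spread2}
\PP(\mathcal G_2\text{ and }T\subseteq\bB)\le3\prod_{k\in T}k^{-\gamma-\e}.
\end{equation}

Let $\mathcal G_3$ be the event that $p^2\nmid\bn+k$ for all $k\in\mathcal K$ and $p\in(y_k,z_k]$. Here $p^2\le x^{1/4}$, so by \eqref{eq:regular} it fails with probability $\ll K\sum_{p>K^2}p^{-2}=o(1)$.

Let $\mathcal G_4$ be the event that, for all $k_0\le k\le K$, the integer $\bn+k$ has at most $6\lceil24\log k\rceil$ prime factors above $y_k$, counted with multiplicity. By \eqref{eq:top}, $\sum_{y_k<p\le x}1/p\le2\log k$. Lemma \ref{lem:tail} with $\xi=e$ shows that $\mathcal G_4$ fails with probability at most $\sum_{k\ge k_0}3k^{8e-24}\le1/10$.

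\subsection{The Remaining Primes}
For $k_0\le k\le K$, let $\mathcal Q_k$ be the set of primes $p>w$ satisfying one of
\[
p\le k^2,\qquad R_k<p\le K^2,\qquad p>z_k.
\]
By the definition of $\mathcal A$, every prime factor $p>w$ of $\bn+k$ lies in $\mathcal Q_k$ or in $(y_k,z_k]$. For $K<k\le x$, let $\mathcal Q_k$ be the set of all primes above $w$. We claim that in both cases
\begin{equation}\label{eq:sparse}
\sum_{p\in\mathcal Q_k,\ p\le x}\frac1p\ll\sqrt{\log k}.
\end{equation}
For $k>K$ this holds because $\log_2x\le\sqrt{\log k}$. For $k\le K$, the first and third ranges contribute $O(\log_2k)$, by \eqref{eq:top}. The second range is empty unless $a_k>\log x/(2\log K)$. In that case $k>\sqrt{\log x}$, and the range contributes $O(\log_3x)=O(\log_2k)$.

Let $\mathcal G_5$ be the event that, for all $k_0\le k\le x$, the integer $\bn+k$ has at most $7\e\log k$ prime factors in $\mathcal Q_k$, counted with multiplicity. Apply Lemma \ref{lem:tail} with $r=\lceil\e\log k\rceil$ and $\xi=e^{3/\e}$, noting that $w\ge4\xi$ and $6r\le7\e\log k$ for large $k_0$. By \eqref{eq:sparse}, the event $\mathcal G_5$ fails with probability at most
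\[
\sum_{k\ge k_0}3k^{-3}\exp\bigl(O(\sqrt{\log k})\bigr)\le\frac1{10}.
\]

\subsection{Proof of Proposition \ref{prop:main}(A), (B) and (C)}
Condition $\bn$ on $\mathcal G_1\cap\dots\cap\mathcal G_5$, which has probability at least $1/2$. Part (C) follows from \eqref{eq:spread2}. We verify (A) and (B) in four ranges of $k$.

If $k<k_0$, then $k^2<w$, so $\bn+k$ has no prime factor in $(w,R_k]$. By \eqref{eq:tiny}, $\Omega(\bn+k)\le\Omega(k)+2a_k$, which is bounded independently of $x$.

If $k_0\le k\le K$, then \eqref{eq:tiny}, $\mathcal G_4$ and $\mathcal G_5$ give $\Omega(\bn+k)\ll\log k$. If also $k\notin\bB$, then $\mathcal G_3$ and $\mathcal G_5$ give
\begin{align*}
\Omega(\bn+k)&\le\Omega(k)+m_k+7\e\log k\\
&\le\Omega(k)+\Bigl(c+\frac1v\Bigr)\Bigl(\log k-\frac35\Omega(k)\Bigr)+\gamma\Bigl(\frac1u-\frac1v\Bigr)\log k+C_2\e\log k,
\end{align*}
where $C_2$ depends only on $u$, and we have absorbed $\log A$ by taking $k_0$ large. Since $v>v_0$,
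\[
c+\frac1v=\frac{e^v-1}v>\frac{e^{v_0}-1}{v_0}=C_0>\frac53,
\]
so the coefficient of $\Omega(k)$ is negative. Thus $\Omega(\bn+k)\le(C(u,\gamma)+C_2\e)\log k\le C\log k$, by the choice of $\e$.

If $K<k\le x^{9/10}$, then $\mathcal G_1$ and $\mathcal G_5$ give
\[
\Omega(\bn+k)\le\Bigl(\frac{11}{10\log2}+7\e\Bigr)\log k\le1.7\log k.
\]
If $k>x^{9/10}$, then $\bn+k\le3k^{10/9}$, and again $\Omega(\bn+k)\le1.7\log k$. Since $C>C(u,\gamma)\ge c+1/v>1.7$, this proves (A) and (B). Proposition \ref{prop:main} follows, and with it Theorems \ref{thm:main} and \ref{thm:thin}. \qed

\section{Cram\'er's Model along Almost All Sets of Shifts}\label{sec:cramer}
For each of Theorems \ref{thm:primes} and \ref{thm:many}, we show that the probability that $(x,2x]$ contains no suitable $n$ is $O((\log x)^{-\alpha})$ for some fixed $\alpha>0$. This is summable along $x_j=\exp(2^j)$, and every interval $(x,x^3]$ with $x$ large contains some $(x_j,2x_j]$. The theorems then follow from the Borel--Cantelli lemma. In this section $\bn$ starts out uniform on the integers in $(x,2x]$.

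\begin{proof}[Proof of Theorem \ref{thm:primes}]
Let $c_1>0$ be a small absolute constant, and put
\[
H:=c_1\delta\frac{(\log x)^2}{\log_2x},\qquad\bB:=\{1\le k\le H:\bn+k\text{ is prime}\}.
\]
By the prime number theorem, $\mathbb E|\bB|\le2H/\log x$. Condition on the event $|\bB|\le4H/\log x$, which has probability at least $1/2$. Choose $J$ with $4H/\log x<2^J\le8H/\log x$.

Let $T\subseteq[1,H]$ have $t$ elements, where $1\le t<2^J$. Apply Lemma \ref{lem:sieve} with $d=1$, forbidding the $t$ distinct classes $-k$, $k\in T$, modulo each prime in $((\log x)^2,x^{c_2/t}]$. By \eqref{eq:mertens}, the hypotheses hold for a small absolute constant $c_2>0$. Allowing for the conditioning, we obtain
\[
\PP(T\subseteq\bB)\le4\exp\Bigl(-t\sum_{(\log x)^2<p\le x^{c_2/t}}\frac1p\Bigr)\le4\Bigl(\frac{C_3t\log_2x}{\log x}\Bigr)^t
\]
with $C_3$ absolute. If the range of primes is empty, the last bound is trivial for $C_3$ large enough.

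Apply Lemma \ref{lem:fragment} with $\pi_{k,\ell}=\frac14\delta\,2^{(\ell-J)/2}$, so that $\sum_\ell\pi_{k,\ell}\le\delta$. For $t<2^\ell$,
\[
\frac{C_3t\log_2x}{\pi_{k,\ell}\log x}\le32C_3c_1\,2^{(\ell-J)/2}\le\frac18\,2^{(\ell-J)/2},
\]
on taking $c_1=1/(256C_3)$. A set of size less than $2^\ell$ has at most $4^{2^{\ell-1}}$ subsets, so
\[
\sum_{\ell\le J}\Sigma_\ell\le4\sum_{\ell\le J}\Bigl(\frac12\,2^{(\ell-J)/2}\Bigr)^{2^{\ell-1}}\ll2^{-J/2}\ll_\delta(\log x)^{-1/3}.
\]
Outside an event of this probability, some $n\in(x,2x]$ has $n+k$ composite for all $k\le H$ with $k\notin\bD_\delta$. This gives the theorem with $c_*=c_1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:many}]
We may assume that $\e<1$. Put $E:=1+Q(\lambda)-\e$. The expression $v\lambda-e^v+2$ equals $1+Q(\lambda)$ at $v=\log\lambda$. By continuity we can choose $v>\log\lambda$, $\lambda'\in(3,\lambda)$ and $\beta\in(0,1)$ such that
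\begin{equation}\label{eq:margin}
E+v\beta-v\lambda'+e^v-2<0.
\end{equation}
As $v>v_0$, we have $e^v-2>v$. We may therefore choose $u\in(0,v)$ so small that $c=(e^u-1)/u$ satisfies $c\le2$ and $cv\le e^v-2$.

Let $y:=(2\log x)^E$ and $L:=\log(\log x/\log y)\le\log_2x$. Apply Lemma \ref{lem:witness} with $\mathcal K=[1,y]\cap\mathbb N$ and, for all $k$,
\[
y_k=y,\qquad I_k=\lfloor L-2\log_3x\rfloor,\qquad b_k=\beta\log_2x,\qquad m_k=\lceil\lambda'\log_2x\rceil.
\]
The hypotheses hold because $c+\beta<\lambda'$ and the common value $z$ of the $z_k$ is at most $x^{1/(\log_2x)^2}$. By \eqref{eq:cost} and \eqref{eq:margin}, we have $\PP(\mathcal E)=1-o(1)$.

Put $\e':=(\lambda-\lambda')/7$, $\xi:=e^{(E+1)/\e'}$ and $w:=4\xi$. The primes up to $x$ outside $(y,z]$ have reciprocal sum $O(\log_3x)$. Apply Lemma \ref{lem:tail} with $r=\lceil\e'\log_2x\rceil$ and sum over $k\in\mathcal K$. With probability $1-o(1)$, each $\bn+k$ with $k\in\mathcal K$ has at most $6r+w$ distinct prime factors outside $(y,z]$. Condition on this event and on $\mathcal E$. For $k\in\mathcal K\setminus\bB$ we then have
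\[
\omega(\bn+k)\le(\lambda'+6\e')\log_2x+O(1)<\lambda\log_2\bn.
\]
Moreover, \eqref{eq:spread} gives $\PP(T\subseteq\bB)\le6q^{|T|}$ for all $T$, with $q:=(\log x)^{-u\beta/2}$.

Finally, apply Lemma \ref{lem:fragment} with the least $J$ such that $2^J>y$, and with $\pi_{k,\ell}=\delta/J$. Since $J\ll\log_2x$,
\[
\sum_{\ell\le J}\Sigma_\ell\le6\sum_{\ell\ge1}(4Jq/\delta)^{2^{\ell-1}}\ll(\log x)^{-u\beta/3}.
\]
Outside an event of this probability, some value $n$ of $\bn$ has $\bB\subseteq\bD_\delta$. As $(\log n)^E\le y$, this $n$ is as required.
\end{proof}

\end{document}
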